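\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\T}{\tau}
\numberwithin{equation}{section}

\begin{document}

\title[The non-commutative Kolmogorov theorem]
{A Least Squares Proof of the Kolmogorov Theorem for Finite Subdiagonal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H^\infty$ be a finite, maximal, subdiagonal algebra of a von Neumann
algebra $\M$ with trace $\T$. We give a short proof of Randrianantoanina's
theorem that the associated Hilbert transform is continuous from $L^1(\M,\T)$
into $L^{1,\infty}(\M,\T)$. The proof rests on one orthogonal projection in
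$L^2\oplus L^2$ and needs no reduction to positive operators. Integrating the
resulting estimate gives the $L^p$ bounds for $1<p<\infty$ and the $L\log L$
inequality, with no appeal to an interpolation theorem.
\end{abstract}

\maketitle

\section{Introduction}

The three basic estimates for conjugate functions on the circle are the weak
type inequality of Kolmogorov, the $L^p$ inequality of M.~Riesz and the
$L\log L$ inequality of Zygmund. Their natural commutative setting is that of
weak$^*$-Dirichlet algebras (see \cite{HR}), and the non-commutative
counterparts of these algebras are the finite subdiagonal algebras of Arveson
\cite{AV}.

For such algebras, Marsalli \cite{MAR} defined the conjugate $\tilde u$ of an
operator $u\in L^2$, and Randrianantoanina \cite{R} proved all three
estimates. The $L^p$ inequality was found independently by Marsalli and West
\cite{MW}, and a recent preprint of Long \cite{LO} gives the best constant
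for the Riesz projection on $L^p$. The hardest of the three results in
\cite{R} is the weak type inequality. Its proof adapts Helson's classical
argument: one takes $u\geq0$ and applies a M\"obius transformation to
$f=u+i\tilde u$. Since $f$ may be unbounded, one must first show that its
resolvent lies in $H^\infty$, which is done in \cite{R} by means of the $L^p$
inequality and semigroup theory. The real part of the transformed operator is
then compared with a function of $|f|$, and a general $u$ is split into four
positive parts. A more concise form of the resolvent argument, for triangular
truncations, is in \cite[Theorem~1.4]{DDPS}; see also the survey
\cite[Section~8]{PX}.

The purpose of this paper is to give a proof in which none of these steps
occurs. To bound $f$ by $\|u\|_1$, one would like to pair $f$ with the
contraction $y=f(I+f^*f)^{-1}$. The obstacle is that $f$ can be traded for $u$
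in the pairing only when $y$ is analytic. Now this $y$ equals $fh$, where $h$
minimizes
\[
\|I-h\|_2^2+\|fh\|_2^2 ,
\]
and the pairing $\T(y^*f)$ is the value of the minimum. We simply minimize over
\emph{analytic} $h$ instead. This makes $y$ analytic, it can only increase the
pairing, and a few lines show that $y$ is still a contraction. We obtain the
inequality of \cite[Theorem~3]{R} with the same constant, for arbitrary rather
than positive $u$. The same $y$ also yields Theorems~2, 4 and~5 of \cite{R}.

Two ingredients have clear precedents. The orthogonality argument that bounds
$y$ is the one used by Helson and Lowdenslager \cite{HL} for Szeg\H{o}'s
extremal problem, and by Arveson \cite{AV} for factorization. The closest
earlier use of such a pairing that we know is due to Brevig, Llinares and Seip
\cite[Theorem~1]{BLS}. On the circle, they pair $u$ with the inner factor of
its Riesz projection, and so bound the geometric mean of that projection by
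$\|u\|_1$. None of these results is assumed below.

We use only basic non-commutative integration, for which we refer to \cite{N}
and \cite{FK}.

\section{Definitions and preliminary facts}

Let $\M$ be a von Neumann algebra with a faithful normal trace $\T$ such that
$\T(I)=1$, and let $\overline{\M}$ be the $*$-algebra of $\T$-measurable
operators. For $x\in\overline{\M}$, put $|x|=(x^*x)^{1/2}$ and
\[
\lambda_s(x)=\T\bigl(\chi_{(s,\infty)}(|x|)\bigr),\qquad
\mu_t(x)=\inf\{s\geq0:\lambda_s(x)\leq t\}.
\]
The spaces $L^p=L^p(\M,\T)$, $0<p<\infty$, and
$L^{1,\infty}=L^{1,\infty}(\M,\T)$ are defined by the finiteness of
\[
\|x\|_p^p=\T(|x|^p)=\int_0^1\mu_t(x)^p\,dt,\qquad
\|x\|_{1,\infty}=\sup_{t>0}t\mu_t(x)=\sup_{s>0}s\lambda_s(x).
\]
Recall that $\lambda_{s+t}(x+y)\leq\lambda_s(x)+\lambda_t(y)$, and that
$\overline{\M}$ is complete for convergence in measure. If $x_n\to x$ in
measure, then $\mu_t(x)\leq\liminf_n\mu_t(x_n)$ for all $t>0$
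\cite[Lemma~3.4]{FK}. Thus $\|\cdot\|_1$ and $\|\cdot\|_{1,\infty}$ are lower
semicontinuous for this convergence.

\begin{definition}
Let $H^\infty$ be a weak$^*$-closed unital subalgebra of $\M$, and let $\Phi$
be a normal conditional expectation onto $D=H^\infty\cap(H^\infty)^*$ with
$\T\circ\Phi=\T$. We call $H^\infty$ a \emph{finite subdiagonal algebra} if
\begin{itemize}
\item[(1)] $\A=H^\infty+(H^\infty)^*$ is weak$^*$-dense in $\M$;
\item[(2)] $\Phi$ is multiplicative on $H^\infty$.
\end{itemize}
It is \emph{maximal} if no larger subalgebra has these two properties with the
same $\Phi$.
\end{definition}

We fix such an algebra; its maximality will not be used. Put
$H^\infty_0=H^\infty\cap\ker\Phi$. We write $H^p$, $H^p_0$ and $[D]_p$ for the
closures of $H^\infty$, $H^\infty_0$ and $D$ in $L^p$, and $H^{1,\infty}$ for
the closure of $H^\infty$ in $L^{1,\infty}$. The map $\Phi$ extends to a
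positive contraction on $L^1$, which acts on $L^2$ as the orthogonal projection
onto $[D]_2$.

By (1), the only element of $L^1$ that annihilates
$\A=H^\infty+(H^\infty_0)^*$ is zero. In particular $\A$ is dense in $L^p$ for
$1\leq p<\infty$. By (2) and continuity,
\begin{equation}\label{mult}
xa\in H^2\quad\text{and}\quad\Phi(xa)=\Phi(x)\Phi(a)
\qquad(x\in H^2,\ a\in H^\infty).
\end{equation}
Taking traces gives $H^2\perp(H^2_0)^*$, and therefore there is an orthogonal
decomposition
\[
L^2=H^2_0\oplus[D]_2\oplus(H^2_0)^*,\qquad H^2=H^2_0\oplus[D]_2 .
\]

\section{Conjugate operators and the Hilbert transform}

Write $u\in L^2$ as $u=u_1+d+u_2^*$, with $u_1,u_2\in H^2_0$ and $d=\Phi(u)$.
The {\bf conjugate} of $u$ is $\tilde u=iu_2^*-iu_1$, and the
{\bf Hilbert transform} is the map $\Hil:u\mapsto\tilde u$. It is a
skew-adjoint contraction of $L^2$. The operator $f=u+i\tilde u$ satisfies
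\begin{equation}\label{f}
f=2u_1+d\in H^2,\qquad \Phi(f)=d,\qquad f=2u-d-2u_2^*,
\end{equation}
and $f\in H^\infty$ when $u\in\A$.

We begin with the Kolmogorov inequality.

\begin{theorem}\label{weak}
Let $u\in L^2$ and $f=u+i\tilde u$. Then
\[
\T\bigl(\chi_{(s,\infty)}(|f|)\bigr)\leq4\,\frac{\|u\|_1}{s}\qquad(s>0).
\]
\end{theorem}

All the work is in the following lemma.

\begin{lemma}\label{key}
Let $u\in L^2$ and $f=u+i\tilde u$. There is a contraction $y\in\M$ such that
\[
\max\Bigl\{\|y\|_2^2,\ \T\bigl(|f|^2(I+|f|^2)^{-1}\bigr)\Bigr\}
\leq2\,|\T(y^*u)|.
\]
\end{lemma}

\begin{proof}
Let $(g,y)=\lim_n(h_n,fh_n)$, with $h_n\in H^\infty$, be the orthogonal
projection of $(I,0)$ onto the closure of $\{(h,fh):h\in H^\infty\}$ in
$L^2\oplus L^2$. Then $g,y\in H^2$ and
\begin{equation}\label{orth}
\T(g^*h+y^*fh)=\T(h)\qquad(h\in H^\infty).
\end{equation}
Put $\delta=\Phi(g)$ and $m=\|I-g\|_2^2+\|y\|_2^2$.

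\smallskip
\emph{Step 1: $y$ is a contraction.}
Let $k=g^*g+y^*y\in L^1$. For $a\in H^\infty$, take $h=h_na$ in \eqref{orth}
and let $n\to\infty$. With \eqref{mult}, this gives
\[
\T(ka)=\T(ga)=\T(\delta\,\Phi(a))=\T(\delta a).
\]
If $a\in H^\infty_0$, this number is zero, so $k=k^*$ gives
$\T(ka^*)=0=\T(\delta a^*)$. Thus $k-\delta$ annihilates $\A$, that is,
\[
g^*g+y^*y=\delta .
\]
In particular $\delta\geq0$, and
\[
0\leq\Phi\bigl(|I-g|^2+|y|^2\bigr)=\Phi(I-g-g^*+\delta)=I-\delta .
\]
Hence $y^*y\leq\delta\leq I$. Taking the trace also gives $m=1-\T(\delta)$.

\smallskip
\emph{Step 2: $m\leq2|\T(y^*u)|$.}
The choice $h=I$ in \eqref{orth} gives $\T(y^*f)=1-\T(\delta)=m$. We have
$y\perp(H^2_0)^*$, and $\Phi(y)=\lim_n d\,\Phi(h_n)=d\delta$ in $L^1$. So
\eqref{f} yields
\[
m=2\T(y^*u)-\T(y^*d)=2\T(y^*u)-\T(\delta d^*d)\leq2\,|\T(y^*u)|.
\]

\smallskip
\emph{Step 3: $m$ dominates both terms of the maximum.}
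Clearly $m\geq\|y\|_2^2$. With $w=I+f^*f$, completing the square gives
\[
\|I-h_n\|_2^2+\|fh_n\|_2^2=\T(I-w^{-1})+\|w^{1/2}h_n-w^{-1/2}\|_2^2 .
\]
Hence $m\geq\T(I-w^{-1})=\T\bigl(|f|^2(I+|f|^2)^{-1}\bigr)$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{weak}.}
Replacing $u$ by $u/s$, we may assume that $s=1$. Since
$\chi_{(1,\infty)}(t)\leq2t^2/(1+t^2)$, Lemma~\ref{key} gives
$\lambda_1(f)\leq4|\T(y^*u)|\leq4\|u\|_1$.
\qed

\medskip
The extension to $L^1$ is now a matter of density.

\begin{theorem}\label{ext}
The Hilbert transform has a unique continuous linear extension from $L^1$ into
$L^{1,\infty}$. For every $u\in L^1$,
\[
\|\tilde u\|_{1,\infty}\leq9\|u\|_1\quad\text{and}\quad
u+i\tilde u\in H^{1,\infty}.
\]
\end{theorem}

\begin{proof}
For $u\in L^2$, Theorem~\ref{weak} and Chebyshev's inequality give
\[
\lambda_s(\tilde u)\leq\lambda_{2s/3}(u+i\tilde u)+\lambda_{s/3}(u)
\leq9\|u\|_1/s .
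\]
Given $u\in L^1$, choose $u_n\in\A$ with $\|u-u_n\|_1\to0$. Then
$(\tilde u_n)$ is Cauchy in measure. Its limit $\tilde u$ does not depend on
the sequence, is linear in $u$, and is the previous $\tilde u$ when $u\in L^2$.
Lower semicontinuity gives $\|\tilde u\|_{1,\infty}\leq9\|u\|_1$. Applied to
$u-u_n$, this shows that the operators $u_n+i\tilde u_n\in H^\infty$ converge
to $u+i\tilde u$ in $L^{1,\infty}$. Uniqueness follows from the density of
$\A$.
\end{proof}

\begin{corollary}
If $0<p<1$ and $u\in L^1$, then $\|\tilde u\|_p\leq9(1-p)^{-1/p}\|u\|_1$.
\end{corollary}

\begin{proof}
Integrate $\mu_t(\tilde u)^p\leq(9\|u\|_1/t)^p$ over $(0,1)$.
\end{proof}

We turn to the inequality of M.~Riesz.

\begin{theorem}\label{strong}
Let $1<p<\infty$ and $1/p+1/q=1$. The restriction of $\Hil$ to $\A$ has a
unique continuous linear extension from $L^p$ into $L^p$. For every
$u\in L^p$,
\[
\|\tilde u\|_p\leq5\max\{p,q\}\,\|u\|_p\quad\text{and}\quad
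u+i\tilde u\in H^p .
\]
\end{theorem}

Here we use both bounds on $y$. Splitting $u$ at height $s$ and integrating in
$s$ is the familiar device of Marcinkiewicz (see \cite[Chapter~XII]{ZYG}). Put
$\psi(t)=\min\{t,t^2\}$.

\begin{lemma}\label{split}
Let $u\in L^2$ and $f=u+i\tilde u$. Then
\begin{equation}\label{main}
\T\bigl(|f|^2(s^2I+|f|^2)^{-1}\bigr)\leq4\,\T\bigl(\psi(|u|/s)\bigr)
\qquad(s>0).
\end{equation}
\end{lemma}

\begin{proof}
Again we may take $s=1$. Let $y$ be given by Lemma~\ref{key}, and put
$M=2|\T(y^*u)|$ and $e=\chi_{(1,\infty)}(|u|)$. Since $\|y\|\leq1$ and
$\|y\|_2^2\leq M$,
\[
M\leq2\|ue\|_1+2\sqrt M\,\|u(I-e)\|_2
\leq2\|ue\|_1+\tfrac12M+2\|u(I-e)\|_2^2 .
\]
Thus $M\leq4\|ue\|_1+4\|u(I-e)\|_2^2=4\T(\psi(|u|))$, and the left side of
\eqref{main} is at most $M$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{strong}.}
It suffices to prove the inequality for $u\in\A$, because $\A$ is dense in
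$L^p$ and $f=u+i\tilde u\in H^\infty$ for such $u$. The case $p=2$ was noted
above. Let $1<p<2$. For $t>0$,
\begin{align*}
\int_0^\infty\frac{t^2}{s^2+t^2}\,s^{p-1}\,ds
&\geq\frac12\int_0^\infty\min\{1,t^2/s^2\}\,s^{p-1}\,ds=\frac{t^p}{p(2-p)},\\
\int_0^\infty\psi(t/s)\,s^{p-1}\,ds&=\frac{t^p}{(p-1)(2-p)}.
\end{align*}
Integrate \eqref{main} against $s^{p-1}\,ds$ and apply Tonelli's theorem to the
spectral distributions of $|f|$ and $|u|$. The result is
$\|f\|_p^p\leq4q\|u\|_p^p$, whence $\|\tilde u\|_p\leq5q\|u\|_p$.

If $p>2$ and $v\in\A$, skew-adjointness and the previous case give
\[
|\T(v^*\tilde u)|=|\T(\tilde v^*u)|\leq5p\,\|v\|_q\|u\|_p .
\]
As $\A$ is dense in $L^q$, we get $\|\tilde u\|_p\leq5p\|u\|_p$.
\qed

\medskip
The extensions in Theorems~\ref{ext} and~\ref{strong} agree, since both are
obtained as limits in measure from $\A$. Zygmund's inequality comes from
integrating \eqref{main} over $s>1$ only.

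\begin{theorem}
If $u\in L^1$ and $|u|\log^+|u|\in L^1$, then $\tilde u\in L^1$ and
\[
\|\tilde u\|_1\leq6+9\,\T(|u|\log^+|u|).
\]
\end{theorem}

\begin{proof}
Suppose first that $u\in\M$, and let $f=u+i\tilde u$. For $t\geq0$,
\[
\int_1^\infty\frac{t^2\,ds}{s^2+t^2}=t\arctan t\geq t-1,\qquad
\int_1^\infty\psi(t/s)\,ds\leq t+t\log^+t .
\]
So \eqref{main} gives $\|f\|_1\leq1+4\|u\|_1+4\T(|u|\log^+|u|)$. The stated
bound follows from $\|\tilde u\|_1\leq\|f\|_1+\|u\|_1$ and
$t\leq1+t\log^+t$. In general, apply this to $u_n=u\chi_{[0,n]}(|u|)$. By
Theorem~\ref{ext}, $\tilde u_n\to\tilde u$ in measure, and lower
semicontinuity completes the proof.
\end{proof}

\begin{remarks}
(1) The {\bf Riesz projection}
$\mathcal R(u)=\frac12(u+i\tilde u+\Phi(u))$ maps $L^p$ boundedly onto $H^p$
for $1<p<\infty$, by Theorem~\ref{strong}. Steps~1 and~3 of Lemma~\ref{key},
and the identity $m=\T(y^*f)$, use only that $f\in H^2$. For $u\in L^2$ and
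$f=\mathcal R(u)$ we have $\T(y^*f)=\T(y^*u)$, and so
\[
\|\mathcal R(u)\|_{1,\infty}\leq2\|u\|_1 .
\]
This passes to all $u\in L^1$ as in Theorem~\ref{ext}.

(2) On the circle, the function in Lemma~\ref{key} is
$y=f/(\overline{F(0)}F)$, where $F$ is outer and $|F|^2=1+|f|^2$. Up to a
constant, it is a regularized form of the inner factor used in \cite{BLS}.

(3) If only the $L^p$ inequality is wanted and complex interpolation is taken
for granted, Riesz's method of even powers is also short. It is the method of
\cite{R}, and Brevig \cite{BR} has recently streamlined it on the circle. It
does not give the weak type inequality, whereas Lemma~\ref{key} gives both. We
make no claim that our constants are optimal.
\end{remarks}

\end{document}
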